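\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tN}{\tilde N}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tq}{\tilde q}
\newcommand{\tE}{\tilde E}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
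\DeclareMathOperator{\gh}{gh}

\begin{document}

\title{Seiberg duality for twisted local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the local operators in the holomorphic twists of $SU(N)$ SQCD with $F$ flavors and of its Seiberg dual, for all finite $N$ and $F>N$. We prove the duality, to all orders in perturbation theory, on two infinite parts of the spectrum. The first is the sector counted by the trigonometric limit of the index, which contains every baryon number and arbitrarily high spin. There we construct a pencil of algebras that joins the electric theory to the magnetic one and whose members have a common associated graded algebra. For $F=N+1$, its general member comes from the Wess--Zumino model with its instanton-generated superpotential. The second part consists of all operators whose baryon number is large compared to their spin; there we compute the cohomology explicitly. At tree level we obtain a wider range. Finally, we show that the full perturbative algebras are not isomorphic for any $N\geq 2$, even when $F=N+1$ and the determinant term is included.
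\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The holomorphic twist of a four-dimensional $\mathcal N=1$ theory retains the cohomology of one supercharge. Its local operators form a graded commutative algebra, far larger than the chiral ring, whose Euler characteristic is the supersymmetric index~\cite{Rom,SW}. Dual theories ought to have the same algebra. For Seiberg duality~\cite{Sei}, the equality of Euler characteristics is a theorem of Rains~\cite{Rains}, as Dolan and Osborn recognized~\cite{DO}. Saberi and Williams~\cite{SW} proposed to establish the duality for the twisted operators themselves.

Much less is known about that problem. Seiberg matched the chiral operators, and Berkooz~\cite{Ber} matched certain nonchiral ones. The cohomology has been studied systematically in the planar limit~\cite{ES,BGKWWY,BG}. At finite rank, the general duality theorems known to us concern characters; see~\cite{HRW} for recent work. There are two obstacles to going further. The differential of a gauge theory receives loop corrections~\cite{BGKWWY,LLC}, and tree-level cohomology can violate an expected duality~\cite{CL}. Moreover, the duality map does not respect the anomalous axial symmetry that grades both perturbative complexes. If baryons are matched homogeneously, then the electric and magnetic antibaryons differ by the charge of an instanton.

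Our main result, Theorem~\ref{thm:edge}, overcomes both obstacles in the sector that survives when one elliptic nome of the index is sent to zero. We call it the \emph{edge}. It contains mesons, baryons, an antibaryon and fermionic operators, with any number of derivatives along one complex line. We realize both theories on the arc space of a single variety, on which the two antibaryons are different functions $T_e$ and $T_m$. Every nonzero linear combination of them defines an algebra, and we prove that all of these algebras have the same associated graded algebra. This lifts the trigonometric limit of Rains's identity to an isomorphism of vector spaces. The identity itself is not used.

The edge complexes have the form of boundary chiral algebras of three-dimensional theories with Neumann conditions~\cite{CDG}. Dualities of such boundary conditions have been tested by means of half-indices in~\cite{DGP,OS}. Our proof uses published results on current algebras and arc spaces, together with the method of Feigin and Stoyanovsky~\cite{FS} of describing dual spaces by polynomials with prescribed zeros.

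The paper is arranged as follows. In \S\ref{sec:setup} we define the two complexes and state the properties of loop corrections that we use. The theorem on the edge occupies \S\ref{sec:edge}.

In \S\ref{sec:baryon} we allow derivatives in both directions and compare both theories with a holomorphic $\sigma$-model on the baryonic branch. That Seiberg duality reflects the isomorphism $\Gr(N,F)\cong\Gr(F-N,F)$ is an old idea, and our weight estimates are of the kind found in Teleman's quantization theorem~\cite{Tel}. They give the duality to all loop orders at large baryon number, and at tree level in a larger range.

In \S\ref{sec:fail} we show that some restriction on the charges is unavoidable in perturbation theory. For $F\geq N+2$ this follows from Seiberg's observation that the bound on the rank of the meson is nonperturbative in the magnetic theory. For $F=N+1$ the chiral rings agree, and we find a different obstruction, which lies on the electric side.

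We do not prove the duality for all local operators. By \S\ref{sec:fail}, that would require a construction of instanton corrections away from the edge, which we do not give.

\section{Twisted SQCD and its dual}
\label{sec:setup}

\subsection{Conventions for local operators}

Consider a theory with complexified gauge group $G$, matter representation $V$ and superpotential $W$. Its twist has even fields $\gamma\in V$, $b\in\fg^*$ and odd fields $\beta\in V^*$, $c\in\fg$~\cite[\S4.7]{SW}. A \emph{letter} is a Taylor coefficient, at $0\in\C^2$, of a component of a field. As usual for a compact gauge group, constant gauge transformations are imposed by taking invariants~\cite{BGKWWY}.

\begin{dfn}
The complex $\Obs$ of \emph{classical local operators} consists of the $G$-invariant polynomials in all letters other than $c(0)$. Its differential is $d=d_{\rm CE}+\delta$. Here $d_{\rm CE}$ is the Chevalley--Eilenberg differential of $\fg[\![z_1,z_2]\!]$ relative to $\fg$. The derivation $\delta$ sends $\beta(z)$ to $dW(\gamma(z))$, sends $b(z)$ to the moment map of $(\gamma(z),\beta(z))$, and kills $\gamma$ and $c$.
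\end{dfn}

Fix $N,\tN\geq1$ and put $F=N+\tN$. Let $E$ and $\tE$ be two copies of $\C^F$, and let $S=\C^N$ and $R=\C^{\tN}$. The \emph{electric theory} has gauge group $SL(S)$, no superpotential, and matter
\[
Q:S\to E,\qquad \tQ:\tE\to S,
\]
with conjugate odd fields $\beta$ and $\tilde\beta$. The \emph{magnetic theory} has gauge group $SL(R)$ and
\[
q:E\to R,\qquad \tq:R\to\tE,\qquad M:\tE\to E,\qquad W=\tr(\tq qM).
\]
Its conjugate odd fields $\chi,\eta,\mu$ satisfy
\[
\delta\chi=M\tq,\qquad \delta\eta=qM,\qquad\delta\mu=\tq q .
\]
We write $\Obs_e$ and $\Obs_m$ for the two complexes.

When $\tN=1$, Seiberg's superpotential is $W-\lambda\det M$ with $\lambda\neq0$. We refer to that theory as the \emph{Wess--Zumino model}. Its local operators receive no loop corrections~\cite[\S4.8]{SW}.

\subsection{Symmetries and gradings}

The group $\cG=GL_2\times GL(E)\times GL(\tE)$ acts on both complexes. The first factor rotates $\C^2$, and the fields marked $k=1$ in Table~\ref{tab} transform as two-forms. In the magnetic theory, $g\in GL(E)$ is accompanied by any element of $GL(R)$ with determinant $\det g$. Thus $\Lambda^{\tN}q$ transforms in the same way as $\Lambda^NQ$. The center of $\cG$ provides three gradings: the \emph{spin} $s$, the \emph{antiquark number} $a$, and the \emph{baryon number} $n$. The differential raises the ghost number $\gh$ by one and preserves $k$.

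\begin{table}[ht]
\begin{tabular}{c|cc|cccc|cccccc}
 & $c$ & $b$ & $Q$ & $\tQ$ & $\beta$ & $\tilde\beta$ & $q$ & $\tq$ & $M$ & $\chi$ & $\eta$ & $\mu$\\ \hline
$\gh$ & 1&0& 0&0&1&1& 0&2&0&1&$-1$&1\\
$k$ & 0&1& 0&0&1&1& 0&1&0&1&0&1\\
$a$ & 0&0& 0&1&0&$-1$& 0&$-1$&1&0&1&$-1$\\
$n$ & 0&0& $\frac1N$&$-\frac1N$&$-\frac1N$&$\frac1N$& $\frac1{\tN}$&$-\frac1{\tN}$&0&$-\frac1{\tN}$&$\frac1{\tN}$&0
\end{tabular}
\medskip
\caption{Gradings of letters. The spin $s$ is $2k$ plus the number of derivatives.}
\label{tab}
\end{table}

One $U(1)$ in $\cG$ is anomalous. Let $u$ be the character of $\cG$ with charges
\begin{equation}\label{eq:u}
(n,a,s)=(0,-F,2\tN).
\end{equation}
The anomaly-free group is $\cG_0=\ker u$, and $u=1$ is the balancing condition of~\cite{Rains}. The physical cohomological degree is $C=\gh-s$~\cite{BGKWWY}. Seiberg duality is expected to respect $\cG_0$ and $C$, and these are also respected by the Wess--Zumino model.

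\subsection{Quantum corrections}

In both gauge theories, every term of the action contains exactly one field with $k=1$, and every propagator absorbs one such field. An $\ell$-loop diagram attached to an operator therefore lowers $k$ by $\ell$. The Feynman rules are invariant under all of $\cG$. We need nothing else about them, so we make these properties into a definition.

\begin{dfn}\label{dfn:loop}
A \emph{loop correction} of $d$ is a square-zero, $\cG$-equivariant operator $d+d_1+d_2+\cdots$ on $\Obs$ of ghost number one, in which $d_\ell$ lowers $k$ by $\ell$. Its cohomology is the \emph{perturbative cohomology}. When we regard this as an algebra, the product is induced by a $\cG$-equivariant operation of ghost number zero that differs from the classical product by terms of lower $k$.
\end{dfn}

Our results on perturbative cohomology hold for every such correction.

\section{Duality on the edge}
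\label{sec:edge}

\subsection{The edge sector}

Split $\tE=E_1\oplus E_2$ with $\dim E_1=N$ and $\dim E_2=\tN$, and use subscripts for the corresponding blocks of a field. Let $a_2$ be the part of $a$ carried by $E_2$, and set
\[
\nu=(\text{number of $z_2$-derivatives})+k+a_2 .
\]
This is the weight of a one-parameter subgroup of $\cG_0$. Let $\mathcal L$ be the centralizer of that subgroup in $\cG_0$. Every letter of either theory has $\nu\geq0$.

The \emph{edge} is the summand $\nu=0$ of $\Obs$. It is built from the Taylor coefficients in $z=z_1$ of
\[
c,\ Q,\ \tQ_1,\ \psi:=\tilde\beta_2\quad\text{(electric)},\qquad\qquad
c,\ q,\ \tq_2,\ M_1,\ \eta_1,\ \mu_2\quad\text{(magnetic)}.
\]
On the edge $k=-a_2$ is a weight of $\cG$. Hence neither the differential nor the product receives loop corrections there.

\begin{thm}\label{thm:edge}
For all $N,\tN\geq1$, there is a family of $C$-graded commutative algebras $\cH_T$ with $\mathcal L$-action, indexed by $[T]\in\mathbb P^1$, with the following properties.
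\begin{enumerate}
\item Two of its members are the cohomologies of the electric and the magnetic edge.
\item If $\tN=1$, every other member is the edge cohomology of the Wess--Zumino model for some $\lambda\neq0$.
\item Each $\cH_T$ has a multiplicative filtration whose associated graded algebra, with its $C$-grading and $\mathcal L$-action, is independent of $T$.
\end{enumerate}
In particular, the electric and magnetic edge cohomologies are isomorphic as $C$-graded representations of $\mathcal L$, to all orders in perturbation theory.
\end{thm}

Throughout this section, $JY$ denotes the space of arcs in $Y$, and duals of graded spaces are graded duals.

\subsection{Current algebras and arc spaces}

We first collect what we need from the literature.

\begin{lem}\label{lem:current}
Let $V=\C^r$ and $\fg=\mathfrak{sl}(V)$. Let $A$ be the free graded commutative algebra on the coefficients of finitely many even or odd power series with values in $V$ or $V^*$.
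\begin{enumerate}
\item $H^i(\fg[z],\fg;A)=0$ for $i>0$.
\item $A^{\fg[z]}$ is generated by the coefficients of the pairings of a $V$-valued with a $V^*$-valued series, and of the determinants of $r$ series of the same type.
\end{enumerate}
\end{lem}

\begin{proof}
The module $A$ is a direct sum of summands of modules $(V[z]^{\otimes l}\otimes V^*[z]^{\otimes m})^*$. These are in turn the multilinear parts of algebras $A$ with only even series. So it suffices to treat even series, in arbitrary number. In that case (2) is the first fundamental theorem for arc spaces of Linshaw and Song~\cite{LS}.

For (1) we use three facts about Weyl modules of $\fg[z]$.
\begin{itemize}
\item A global Weyl module $\mathbb W_\lambda$ is free over its highest weight algebra $A_\lambda$, and hence is filtered by shifts of the local Weyl module $W_\lambda$~\cite{CLo}.
\item One has $\Ext^i(\mathbb W_\lambda,W_\mu^*)=0$ for $i>0$, in the category of graded $\fg$-integrable modules~\cite{CI,Kh}.
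\item For a finite-dimensional space $U$, the module $\Sym^l(V[z]\otimes U)$ has a filtration with subquotients $\mathbb W^V_\lambda\otimes_{A_\lambda}\mathbb W^U_\lambda$, where the factors are global Weyl modules for $\mathfrak{gl}(V)$ and $\mathfrak{gl}(U)$~\cite{FKM}. By the first fact, it is filtered by shifts of global Weyl modules for $\fg$.
\end{itemize}
The cohomology in (1) is a sum of groups $\Ext^i\bigl(\Sym^l(V[z]\otimes U),\Sym^m(V^*[z]\otimes U')^*\bigr)$. Filter the first symmetric power by global Weyl modules and the second by local ones. Only finitely many subquotients contribute in each $z$-degree, so these groups vanish for $i>0$.
\end{proof}

\begin{lem}\label{lem:arcs}
Let $Y$ be the scheme of pairs of linear maps $\C^N\xrightarrow{f}\C^F\xrightarrow{g}\C^{\tN}$ with $gf=0$. The Koszul complex on the coefficients of $g(z)f(z)$ is a resolution of $\cO(JY)$, and $\cO(JY)$ is a domain.
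\end{lem}

\begin{proof}
The variety of complexes $Y$ is reduced and irreducible, with rational singularities~\cite{Kempf,DCS}. The locus where $f$ is injective has codimension $N\tN$ in the space of all pairs, so $Y$ is a complete intersection. Musta\c t\u a~\cite{Mus} proved that every finite jet scheme of such a variety is a reduced and irreducible complete intersection of the expected dimension. Pass to the limit.
\end{proof}

\subsection{Two antibaryons on one variety}

Fix volume forms on all the vector spaces, so that $\Lambda^{\tN}E^*\cong\Lambda^NE$. For a nonzero decomposable vector $B\in\Lambda^NE$, let $[B]\subset E$ be the corresponding $N$-plane. Define the smooth irreducible variety
\[
X=\bigl\{(B,M,y)\ :\ M:E_1\to[B],\ \ y:E/[B]\to E_2\bigr\}.
\]
It carries two regular functions $T_e$ and $T_m$, defined by
\begin{equation}
\Lambda^NM=T_e\,B,\qquad \Lambda^{\tN}y=T_m\,B .
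\end{equation}
We let $B$, $M$ and $y$ transform as $\Lambda^NQ$, $M_1$ and $\mu_2$. Then $T_m/T_e$ has weight $u$, so $T_e$ and $T_m$ transform by the same character of $\mathcal L$.

Let $P\subset\cO(JX)$ be the subalgebra generated by the coefficients of $B(z)$, $M(z)$ and $y(z)$. For a nonzero linear combination $T$ of $T_e$ and $T_m$, let $P[T]$ be obtained by adjoining the coefficients of $T(z)$. Let $\cY$ be the polynomial ring on the coefficients of a series $y(z):E\to E_2$.

\begin{dfn}
Put $\cH_T=\Tor^{\cY}_\bullet(P[T],\C)$, the Koszul homology of $P[T]$ with respect to the coefficients of $y(z)$. The degree $C$ is minus the sum of the homological degree and the number of derivatives.
\end{dfn}

Give $B,M,y$ the auxiliary degrees $1,2\tN,2N$. Then $T$ is homogeneous of positive degree. All spaces below are finite-dimensional once this degree and the number of derivatives are fixed, so all spectral sequences converge.

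\begin{prop}\label{prop:identify}
The electric edge cohomology is $\cH_{T_e}$, and the magnetic edge cohomology is $\cH_{T_m}$. If $\tN=1$, the edge cohomology of the Wess--Zumino model is $\cH_{T_m+\lambda T_e}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:current}, the electric edge cohomology is the algebra $\mathcal I$ of $\mathfrak{sl}(S)[z]$-invariant polynomials in the coefficients of $Q,\tQ_1,\psi$. Consider the complex
\begin{equation}\label{eq:K}
\cK=\mathcal I\otimes\cY,\qquad \delta\psi(z)=y(z)Q(z).
\end{equation}
To find its homology, adjoin $y$ and this differential to the whole edge complex, and grade by the number of $c$'s minus the number of $\psi$'s. Taking $d_{\rm CE}$ first gives $\cK$, which lies in nonpositive degrees. By Lemma~\ref{lem:arcs}, taking $\delta$ first gives the Chevalley--Eilenberg complex of the domain
\[
D=\cO(JY)\otimes\cO(J\Hom(E_1,S)),
\]
which lies in nonnegative degrees. Hence $\cK$ is a resolution of a subalgebra of $D$. By Lemma~\ref{lem:current}(2), that subalgebra is generated by the coefficients of $\Lambda^NQ$, $Q\tQ_1$, $y$ and $\det\tQ_1$.

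The open subset of $Y\times\Hom(E_1,S)$ on which $Q$ is injective is a principal $SL(S)$-bundle over $X$. On it, these four functions are the pullbacks of $B$, $M$, $y$ and $T_e$. Since $D$ is a domain, it follows that $\cK$ resolves $P[T_e]$. Finally, $\cK$ is free over $\cY$ and its differential vanishes modulo $y$. Thus $\cH_{T_e}=\mathcal I$ as algebras.

Now omit $\mu_2$ from the magnetic edge. What remains is a complex of the kind just treated, with $(q,M_1,\eta_1,\tq_2)$ in place of $(Q,y,\psi,\tQ_1)$. It is therefore quasi-isomorphic to its invariant subalgebra, which resolves the algebra generated by the coefficients of
\[
\Lambda^{\tN}q=B,\qquad M_1=M,\qquad \tq_2q=y,\qquad\det\tq_2=T_m.
\]
This algebra is $P[T_m]$. Restoring $\mu_2$, with $\delta\mu_2=y$, forms the Koszul complex.

In the Wess--Zumino model the only change on the edge is that $\delta\mu_2=\tq_2q-\lambda\Lambda^NM_1$, for a suitable orientation. Use this expression as $y$ in the map to $X$. Then $\tq_2=T_m+\lambda T_e$, and the same argument applies.
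\end{proof}

\subsection{Adjoining an antibaryon}

The next lemma is the key step. It says that the size of $P[T]$ is controlled by the local baryon symmetry and does not depend on $T$. We state it in a form that also applies to $\cK$.

Let $A$ be a supercommutative algebra with a coaction of $\cO(\C[\![z]\!]^\times)=\C[\tau_0^{\pm1},\tau_1,\ldots]$. Call $f(z)\in A[\![z]\!]$ a \emph{field of charge $e$} if the coaction sends it to $f(z)\otimes\tau(z)^e$. Assume that $A$ is generated by the coefficients of finitely many fields, namely some fields of charge zero, fields $B_I$ of charge one, and a single even field $T$ of charge $-1$. Assume that $A$ is bigraded, each generating field having a positive degree and its coefficient of $z^m$ having $m$ derivatives.

Let $P=\bigoplus_{l\geq0}P_l$ be the subalgebra generated by the fields other than $T$, graded by charge. Filter $A$ by the number of factors of $T$, so that the $j$-th step is spanned over $P$ by products of at most $j$ coefficients of $T$.

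\begin{lem}\label{lem:key}
Suppose that $T(0)$ is not a zero divisor in $A$ and that $B_I(z)T(z)\in P_0[\![z]\!]$ for all $I$. Let $\mathsf T(z)=\sum\mathsf T_mz^m$ be a series of indeterminates. Then
\[
\gr A\cong\bar P:=P[\mathsf T_0,\mathsf T_1,\ldots]\big/\bigl(\text{coefficients of }B_I(z)\mathsf T(z)\bigr).
\]
The part $\bar P_{l,j}$ with $l$ factors of $B$ and $j$ factors of $\mathsf T$ is a direct sum of copies of $P_l$, each shifted by at least $lj$ derivatives. This decomposition commutes with every homogeneous operator on $P_l$ that commutes with the coaction.
\end{lem}

\begin{proof}
Put $\Xi_l=\C[x_1,\ldots,x_l]^{S_l}$ and $\Xi'_j=\C[w_1,\ldots,w_j]^{S_j}$. A functional $\phi\in P_l^*$ is determined by the polynomials
\[
\phi\bigl(p\,B_{I_1}(x_1)\cdots B_{I_l}(x_l)\bigr),\qquad p\in P_0 .
\]
The element $z^m$ of the Lie algebra of $\C[\![z]\!]^\times$ multiplies all of them by $\sum x_i^m$. So $P_l^*$ is a torsion-free $\Xi_l$-module. Similarly, evaluation on $\mathsf T(w_1)\cdots\mathsf T(w_j)$ identifies the dual of the space of degree $j$ polynomials in the $\mathsf T_m$ with $\Xi'_j$. The surjection $\bar P\to\gr A$ thus gives inclusions
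\[
(\gr A)_{l,j}^*\subset\bar P_{l,j}^*\subset P_l^*\otimes\Xi'_j .
\]
We claim that both subspaces equal
\begin{equation}\label{eq:rho}
\rho\cdot(P_l^*\otimes\Xi_j'),\qquad \rho=\prod_{i,r}(w_r-x_i).
\end{equation}
Multiplication by $\rho$ is injective and has degree $lj$, so the claim implies the lemma.

Let $\phi\in\bar P_{l,j}^*$. Its polynomials vanish whenever $w_r=x_i$. Divide $\phi$ by the monic polynomial $\prod_i(w_1-x_i)\in\Xi_l[w_1]$. The polynomials of the remainder have degree less than $l$ in $w_1$ and vanish at $w_1=x_1,\ldots,x_l$, so the remainder is zero. Repeat with $w_2,\ldots,w_j$. The final quotient is symmetric in $w$, so $\phi$ lies in~\eqref{eq:rho}.

It remains to show that each element of~\eqref{eq:rho} is a functional on $\gr A$. For this we use $T$ to fix the gauge. Compose the coaction with the automorphism $\tau(z)\mapsto T(z)\tau(z)$ of $A[T(0)^{-1}]\otimes\C[\tau_0^{\pm1},\tau_1,\ldots]$. The result is an injective homomorphism
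\[
\Phi:A\to P_0\otimes\C[\tau_0^{\pm1},\tau_1,\ldots],\qquad
p\mapsto p\otimes1,\quad B_I\mapsto B_IT\otimes\tau,\quad T\mapsto1\otimes\tau^{-1}.
\]
Identify $\Xi_l$ with the dual of the space of degree $l$ polynomials in the $\tau_m$. By injectivity, $P_l^*$ is spanned by the functionals $(\xi\otimes f)\circ\Phi$ with $\xi\in P_0^*$ and $f\in\Xi_l$. Take one of them, and take $g\in\Xi_j'$.

A theorem of Stembridge~\cite{Stem} says that an element of $\Xi_l\otimes\Xi_j'$ that becomes independent of $t$ on setting $x_l=w_j=t$ is a polynomial in the functions $\pi_m=\sum x_i^m-\sum w_r^m$, $m\geq1$. (If $lj=0$, there is no condition.) This applies to $\rho fg$. The substitution $\tau(z)=\exp\sum_{m\geq1}t_mz^m$ turns $\prod\tau(x_i)\prod\tau(w_r)^{-1}$ into $\exp\sum t_m\pi_m$. A suitable constant coefficient differential operator at $t=0$ therefore gives a functional $\theta$ with
\[
\theta\Bigl(\prod_{i=1}^l\tau(x_i)\prod_{r=1}^j\tau(w_r)^{-1}\Bigr)=\rho fg .
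\]
Products of the same charge with fewer factors arise by setting $w_j=x_l$ and possibly specializing further, so $\theta$ kills them. Consequently $(\xi\otimes\theta)\circ\Phi$ vanishes on step $j-1$ of the filtration in charge $l-j$. On step $j$ it induces $\rho\cdot\bigl(((\xi\otimes f)\circ\Phi)\otimes g\bigr)$. These elements span~\eqref{eq:rho}.
\end{proof}

Rescaling $B$ makes $\C[\![z]\!]^\times$ act on $JX$, and $\cO(JX)$ is a domain. So the lemma applies to every member of our pencil and gives
\begin{equation}\label{eq:common}
\gr P[T]\cong\bar P ,
\end{equation}
an $\mathcal L$-equivariant isomorphism of $\cY$-algebras.

\subsection{Passing to Koszul homology}

We must show that~\eqref{eq:common} persists after taking $\Tor$. Grade $\cO(JX)$ by the degree in $y$. Then $T_e$ has $y$-degree zero and $T_m$ has $y$-degree $\tN$.

\begin{lem}\label{lem:linear}
The space $\Tor_h^\cY(P_l,\C)$ is concentrated in $y$-degree $h$.
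\end{lem}

\begin{proof}
The group $GL(S)[\![z]\!]/SL(S)[\![z]\!]=\C[\![z]\!]^\times$ acts on the complex $\cK$ of~\eqref{eq:K}. Let $\mathsf P\subset\cK$ be generated by the coefficients of the neutral fields $y$, $Q\tQ_1$, $\psi\tQ_1$ and of the determinants formed from rows of $Q$ and $\psi$. By Lemma~\ref{lem:current}(2), $\cK$ is generated by $\mathsf P$ and $T=\det\tQ_1$. Multiplicativity of determinants shows that Lemma~\ref{lem:key} applies. The differential preserves $\mathsf P$, kills $T$, and commutes with the group action.

We prove that all $\mathsf P_l$ have homology only in degree zero, by induction on the number of derivatives. Let $\cK_l$ be the part of charge $l\geq0$. The quotient $\cK_l/\mathsf P_l$ is filtered by the complexes $\bar{\mathsf P}_{l+j,j}$ with $j\geq1$. These are sums of copies of $\mathsf P_{l+j}$, each shifted by at least one derivative. By induction, the quotient has homology only in degree zero. The same is true of $\cK_l$. The long exact sequence gives the assertion for $\mathsf P_l$, and shows that $H_0(\mathsf P_l)$ injects into $H_0(\cK_l)$. Its image is $P_l$.

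Thus $\mathsf P_l$ is a free resolution of $P_l$ over $\cY$. Its generators in homological degree $h$ contain $h$ letters $\psi$ and no letter $y$. Since $\delta\psi=yQ$, they have $y$-degree $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Parts (1) and (2) are Proposition~\ref{prop:identify}. By~\eqref{eq:common}, there is a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
\bigoplus_{l,j}\Tor_h^\cY(\bar P_{l,j},\C)\ \Longrightarrow\ \cH_T
\end{equation}
whose first page does not depend on $T$. Its differentials lower $h$ by one and lower $j$. For (3) we must show that they vanish.

Suppose first that $T=T_e$ or $T=T_m$. Then the differentials preserve the $y$-degree. By Lemmas~\ref{lem:key} and~\ref{lem:linear}, the displayed term has $y$-degree $h$ in the first case and $h+j\tN$ in the second. A nonzero differential would lower this number, so there is none.

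Now let $T=T_e+\lambda T_m$. Filter $P[T]$ by order of vanishing in $y$. The algebra of lowest-order terms contains $P[T_e]$, and it equals $P[T_e]$ because both have the graded dimension of $\bar P$. This gives a second spectral sequence, from $\cH_{T_e}$ to $\cH_T$. Its differentials lower $h$ and raise the $y$-degree. These two gradings coincide on $\cH_{T_e}$, so it degenerates. Therefore $\cH_T$ has the graded dimension of $\cH_{T_e}$, which is that of the first page of~\eqref{eq:ss}. Hence~\eqref{eq:ss} degenerates as well.

The last assertion follows because $\mathcal L$ is reductive.
\end{proof}

\begin{rmk}
The parameter of the pencil has the charge~\eqref{eq:u} of an instanton. For $T=T_m+\lambda T_e$, the relation $B\,T=\lambda\,\Lambda^NM$ holds in $\cH_T$. This is the relation between baryons and mesons that the magnetic theory is expected to acquire nonperturbatively. It is natural to regard the general member of the pencil as the instanton-corrected edge for every $\tN$. We have not derived this interpretation from a path integral.
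\end{rmk}

\section{Large baryon number}
\label{sec:baryon}

We return to the full complexes. Write $\Obs^{n,a,s}$ for the finite-dimensional summand with the given charges.

\begin{thm}\label{thm:baryon}
\leavevmode
\begin{enumerate}
\item There is a canonical $\cG$-equivariant isomorphism of classical cohomologies in ghost number $i$,
\[
H^i(\Obs_e^{n,a,s})\cong H^i(\Obs_m^{n,a,s}),
\]
provided that either
\[
i+a<\min(N,\tN),\qquad\text{or}\qquad s\leq n+\tN\ \text{ and }\ s+\min(a,F)\leq n+N .
\]
These isomorphisms respect products that stay within the stated range.
\item If $n\geq\max(2s-1,\,s+\tN)$, then for all $a$ and $i$ the perturbative cohomology of each theory equals its classical cohomology. In this range the duality therefore holds to all orders.
\end{enumerate}
\end{thm}

The first alternative in (1) places no bound on the spin or the baryon number. Part (2) allows any number of mesons.

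\subsection{The $\sigma$-model on the baryonic branch}

In this section $J$ denotes jets in two variables. Let
\[
\hat X=\{(B,M): M:\tE\to[B]\},
\]
where $B\in\Lambda^NE$ is again nonzero and decomposable. This variety is affine over $\Gr=\Gr(N,E)$. Consider pairs consisting of a jet $\phi\in J\hat X$ and an odd formal section of $\phi^*T^*\hat X\otimes\Omega^2$. Let $\cF$ be the sheaf on $\Gr$ of polynomial functions of such pairs, and let $\cF_k$ be the part of degree $k$ in the odd section. This is the sheaf of classical local operators of the curved $\beta\gamma$ system with target $\hat X$.

The differential of $\Obs_e$ is linear over the functions of $Q(0)$. Restricting to injective $Q(0)$ and descending along $SL(S)$ gives a complex of sheaves $\mathcal C_e$ on $\Gr$. Restricting to surjective $q(0)$ similarly gives $\mathcal C_m$. For fixed $(n,a,s)$, these are bounded complexes of vector bundles. The loci removed have codimensions $\tN+1$ and $N+1$, both at least two, so the complexes of global sections are $\Obs_e$ and $\Obs_m$.

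\begin{lem}\label{lem:sigma}
In either theory, the summand of $\mathcal C$ with a given value of $k$ has just one cohomology sheaf. It lies in ghost number $k$ and is canonically isomorphic to $\cF_k$.
\end{lem}

\begin{proof}
In the electric theory let $V$ be the space of pairs $(Q,\tQ)$, and put $V'=0$. In the magnetic theory let $V$ be the space of pairs $(q,M)$, and let $V\to V'=\Hom(\tE,R)$ be the map $qM$. On the open set $V^\circ$ under consideration, $V^\circ\to V'$ is a submersion. Its zero locus $Z$ is a principal $G$-bundle over $\hat X$.

Filter by the number of $c$'s, so that $\delta$ acts first. The letters $\eta$ form a Koszul resolution of $\cO(JZ)$, so we may remove them and restrict to $JZ$. The letters with $k=1$ then form the jets of the complex
\[
\fg\longrightarrow V\longrightarrow V'
\]
on $Z$, placed in ghost numbers $0,1,2$. Its maps are the infinitesimal action and the derivative of $V\to V'$. Locally, this complex is the sum of a contractible complex and the pullback of $T\hat X$ in degree one. Hence the $\delta$-cohomology is the pullback of $\cF_k$ to $JZ$, in ghost number $k$, tensored with the exterior algebra on the $c$'s.

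Finally, $JZ\to Z\times_{\hat X}J\hat X$ is a locally trivial bundle for the pro-unipotent group $\ker(JG\to G)$. The Lie algebra cohomology of this group with coefficients in its regular functions is $\C$ in degree zero. So $d_{\rm CE}$ leaves the pullback of $\cF_k$ to $Z$, and taking $G$-invariants leaves $\cF_k$.
\end{proof}

We obtain, in both theories, a homomorphism of algebras
\begin{equation}\label{eq:restrict}
H^i(\Obs)\longrightarrow\mathbb H^i(\Gr,\mathcal C)=\bigoplus_kH^{i-k}(\Gr,\cF_k).
\end{equation}

\subsection{Comparison by Bott's theorem}

Let $\mathcal S$ and $\mathcal R$ be the tautological subbundle and quotient bundle on $\Gr$. Write $\Sigma^\alpha$ for the Schur functor of a weakly decreasing integer sequence. We use two cases of Bott's theorem~\cite[\S4.1]{Wey}.
\begin{itemize}
\item[(B1)] The bundle $\Sigma^\alpha\mathcal S^*$ has no cohomology in degrees $0<r<\tN$, and no higher cohomology at all if $\alpha_N\geq-\tN$. The same holds for $\Sigma^\alpha\mathcal R$ with $N$ and $\tN$ exchanged.
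\item[(B2)] The bundle $\Sigma^\alpha\mathcal S^*\otimes\Sigma^\gamma\mathcal R^*$ has no higher cohomology if $\alpha_N-\gamma_1\geq-1$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:baryon}]
For (1), we show that~\eqref{eq:restrict} is an isomorphism in both theories. The cone of the map from global sections to derived global sections is computed by the groups $H^r(\Gr,\mathcal C^p)$ with $r>0$, placed in degree $p+r$. The terms of $\mathcal C_e$ are sums of bundles $\Sigma^\alpha\mathcal S^*$, and those of $\mathcal C_m$ are sums of bundles $\Sigma^\alpha\mathcal R$.

By Table~\ref{tab}, every letter has $\gh+a\geq0$, so $p\geq-a$. By (B1), the two cones begin in degrees at least $\tN-a$ and $N-a$. This settles the first alternative.

For the second, note that baryon number $n$ contributes a factor $(\det\mathcal S^*)^n$ or $(\det\mathcal R)^n$. In the electric theory, the letters that can lower an entry of a weight are those of $\tilde\beta$, $b$, $c$ and the derivatives of $Q$. Each lowers it by at most one and has positive spin. Thus $\alpha_N\geq n-s\geq-\tN$.

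In the magnetic theory, the corresponding letters are those of $\eta$, $b$, $c$ and the derivatives of $q$. Only $\eta(0)$ has spin zero. Since it is odd, a monomial contains at most $F$ of its components with a given color index. The total number of $\eta$'s is also at most $a$ plus the number of letters $\tq$ and $\mu$, and those letters have positive spin and lower no entry. Thus $\alpha_{\tN}\geq n-s-\min(a,F)\geq-N$. By (B1), both cones vanish.

For (2), the hypothesis implies the second alternative in (1). Near a point of $\Gr$, choose local coordinates on $\hat X$ consisting of a point of $\Hom(S,R)$, the scale of $B$, and a point of $\Hom(\tE,S)$. As a representation of $GL(S)\times GL(R)$, the fiber of $\cF$ in baryon number $n$ is $(\det S^*)^n$ times a free algebra. Its generators are letters of these coordinates and of their conjugates. Only two kinds can lower $\alpha_N-\gamma_1$. The derivatives of the first coordinate lie in $S\otimes R^*$ and have $s\geq1$. The conjugates of the third lie in $S\otimes\tE^*$ and have $s\geq2$. Every composition factor of $\cF$ in spin $s$ therefore has
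\[
\alpha_N-\gamma_1\geq n-2s\geq-1 .
\]
By (B2), this part of $\cF$ has no higher cohomology. By~\eqref{eq:restrict}, the classical cohomology of each theory is concentrated on the line $\gh=k$. Filter a loop-corrected complex by $k$. The higher differentials of the resulting spectral sequence raise $\gh$ and lower $k$, so they vanish.
\end{proof}

\begin{rmk}
The proof also computes the cohomology in the range of (2). Let $p_1,p_2$ count derivatives, let $t$ count ghost number, and let $x_i$ and $\tilde x_j$ be the weights of $E^*$ and $\tE$. Put
\[
\Gamma_t(w)=\prod_{m_1,m_2\geq0}\frac{1+t\,p_1^{m_1+1}p_2^{m_2+1}/w}{1-w\,p_1^{m_1}p_2^{m_2}},
\qquad \Gamma'_t=\lim_{w\to1}(1-w)\Gamma_t(w).
\]
Thus $\Gamma_t$ is the free character of~\cite[\S5.3]{SW}. By the Atiyah--Bott formula, the Poincar\'e series of either theory in baryon number $n$ and spin $s$ is the part of degree $s$ in $p_1,p_2$ of
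\[
\Gamma_t'\sum_{\substack{I\subset\{1,\ldots,F\}\\|I|=N}}\ \prod_{i\in I}\Bigl(x_i^{\,n}\prod_{l\notin I}\Gamma_t(x_l/x_i)\prod_{j=1}^F\Gamma_t(x_i\tilde x_j)\Bigr).
\]
\end{rmk}

\section{The limits of perturbation theory}
\label{sec:fail}

A duality map need only be equivariant for $\cG_0$. It may therefore shift $(n,a,s)$ by any multiple of~\eqref{eq:u}, as the isomorphism of Theorem~\ref{thm:edge} does. The two results below allow for this.

\subsection{The rank of the meson}

The following is Seiberg's observation~\cite{Sei}, put in the present language. It shows that Theorem~\ref{thm:edge} does not extend to $\nu=1$.

\begin{prop}
If $\tN\geq2$, the perturbative electric and magnetic cohomologies are not isomorphic as $C$-graded representations of $\cG_0$. Their parts with $\nu=1$ already differ as $C$-graded representations of $\mathcal L$.
\end{prop}

\begin{proof}
In spin zero there are no loop corrections, and every exact magnetic operator vanishes at $q=0$. So the minors of $M(0)$ of size $N+1$ give nonzero classes with $C=0$ and $(n,a,s)=(0,N+1,0)$. They span copies of $\Lambda^{N+1}E^*$, and some have $\nu=1$.

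A matching electric class would have $(a,s)=(N+1-mF,\,2m\tN)$ for some $m\geq0$. An electric monomial with $C=0$ contains only $Q(0)$, $\tQ(0)$ and first derivatives of $c$, so $a\geq0$. As $F>N+1$, this forces $m=0$. The class is then a polynomial of degree $N+1$ in $Q(0)$. Such polynomials do not contain $\Lambda^{N+1}E^*$, because $\dim S=N$.
\end{proof}

\subsection{Multi-fermion operators}

For $\tN=1$ the determinant term repairs the chiral ring, and Theorem~\ref{thm:edge} matches the entire edge. The duality nevertheless fails for the perturbative electric algebra.

\begin{thm}\label{thm:nogo}
Let $N\geq2$ and $F=N+1$. There is no $\cG_0$-equivariant isomorphism of $C$-graded algebras between the cohomology of the Wess--Zumino model and the perturbative electric cohomology.
\end{thm}

\begin{proof}
Rescale so that $\lambda=1$. Regard $q,\eta$ as rows and $\tq,\chi$ as columns. Let $A$ be the adjugate of $M$, so that $\delta\mu=\tq q-A$. Its derivative in a direction $U$ is the polynomial
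\[
A'(U)=\tr(M^{-1}U)A-AUM^{-1}.
\]
Using only undifferentiated letters, set $\kappa=\eta\tq-q\chi$ and
\[
\Theta_m=\mu M\mu-\tq\eta\mu-\mu\chi q+\kappa\mu-A'(\chi\eta).
\]
One has $\delta\kappa=0$, and
\begin{align*}
\delta(\mu M\mu-\tq\eta\mu-\mu\chi q)&=\kappa\,\tq q-\tq\eta A+A\chi q,\\
\delta(\kappa\mu)&=-\kappa\,\tq q+\kappa A,\\
\delta A'(\chi\eta)&=\kappa A-\tq\eta A+A\chi q .
\end{align*}
So $\Theta_m$ is closed. Exact operators are at least quadratic in the even letters, whereas $\mu M\mu$ is linear in them. The entries of $\Theta_m$ therefore span a nonzero irreducible representation in cohomology, with $C=-2$.

A product of $NF$ entries lies in degree $2NF$ of the ordinary Koszul homology of the partial derivatives of the superpotential. That homology vanishes above the dimension of the critical locus. Where $q\neq0$, the equation $qM=0$ leaves $NF$ parameters in $M$, and $\tq q=A$ determines $\tq$. This part has dimension at most $F+NF=F^2$. The same bound holds where $\tq\neq0$ and where $q=\tq=0$. Since $F^2<2NF$, every product of $NF$ entries of $\Theta_m$ vanishes.

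Suppose that an isomorphism existed, and let $\Sigma$ be the image of the span of these entries. The components of $\Sigma$ have
\[
(n,a,s,\gh)=(0,\,-1-mF,\,4+2m,\,2+2m),\qquad m\in\mathbb Z .
\]
Electric operators have $\gh\geq0$. Those with $n=0$ and $a=-j<0$ contain at least $j$ letters of $\beta$ and $j$ of $\tilde\beta$, so they have $s\geq4j$. Only $m=0$ and $m=-1$ remain.

The sectors with $n=0$, $a=-j$ and $s=4j$ consist of polynomials in $\beta(0)$ and $\tilde\beta(0)$ alone. Each has a single value of $\gh$ and of $k$. So these operators survive in perturbative cohomology, and their products are uncorrected. The sector $m=0$ is the case $j=1$, which is the irreducible representation spanned by the entries of $\Theta_e=\tilde\beta\beta$. The product of all $2NF$ components of $\beta(0)$ and $\tilde\beta(0)$ is nonzero and $GL(S)$-invariant. By the classical first fundamental theorem, it is a polynomial of degree $NF$ in the entries of $\Theta_e$. If $\Sigma$ has a nonzero component with $m=0$, then some product of $NF$ elements of $\Sigma$ has a nonzero component with $a=-NF$. This is a contradiction.

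Otherwise $\Sigma$ lies in ghost number zero. Since $\mathcal C_e$ has no terms of negative degree, the map~\eqref{eq:restrict} embeds the classical cohomology in this degree into $H^0(\Gr,\cF_0)$. This is a domain, concentrated in $k=0$. The top $k$-component of a perturbative cocycle is a classical cocycle, so the perturbative cohomology in ghost number zero is a subalgebra of this domain. It has no nonzero nilpotents, which is again a contradiction.
\end{proof}

\begin{rmk}
If Seiberg duality holds for all twisted local operators, then nonperturbative effects must therefore alter the electric algebra even for $F=N+1$, where they leave the chiral ring unchanged. Beasley and Witten~\cite{BW} found multi-fermion $F$-terms generated by instantons in SQCD. Constructing the corresponding corrections to the differential, compatibly with the pencil of \S\ref{sec:edge}, remains open.
\end{rmk}

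\begin{thebibliography}{99}

\bibitem{BW} C.~Beasley and E.~Witten, \emph{New instanton effects in supersymmetric QCD}, arXiv:hep-th/0409149.

\bibitem{BG} C.~Behan and D.~Gaiotto, \emph{The single-trace BPS cohomology in 4d and 3d}, arXiv:2612.00271.

\bibitem{Ber} M.~Berkooz, \emph{A comment on nonchiral operators in SQCD and its dual}, Nucl. Phys. B 466 (1996).

\bibitem{BGKWWY} K.~Budzik, D.~Gaiotto, J.~Kulp, B.~R.~Williams, J.~Wu and M.~Yu, \emph{Semi-chiral operators in 4d $\mathcal N=1$ gauge theories}, JHEP 05 (2024) 245, arXiv:2306.01039.

\bibitem{CL} C.-M.~Chang and Y.-H.~Lin, \emph{Violation of S-duality in classical $Q$-cohomology}, arXiv:2510.24008.

\bibitem{CI} V.~Chari and B.~Ion, \emph{BGG reciprocity for current algebras}, Compos. Math. 151 (2015).

\bibitem{CLo} V.~Chari and S.~Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

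\bibitem{CDG} K.~Costello, T.~Dimofte and D.~Gaiotto, \emph{Boundary chiral algebras and holomorphic twists}, arXiv:2005.00083.

\bibitem{DCS} C.~De Concini and E.~Strickland, \emph{On the variety of complexes}, Adv. Math. 41 (1981).

\bibitem{DGP} T.~Dimofte, D.~Gaiotto and N.~M.~Paquette, \emph{Dual boundary conditions in 3d SCFT's}, arXiv:1712.07654.

\bibitem{DO} F.~A.~Dolan and H.~Osborn, \emph{Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories}, Nucl. Phys. B 818 (2009).

\bibitem{ES} R.~Eager and I.~Saberi, \emph{Holomorphic field theories and Calabi--Yau algebras}, arXiv:1805.02084.

\bibitem{FS} B.~Feigin and A.~Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{FKM} E.~Feigin, A.~Khoroshkin and I.~Makedonskyi, \emph{Peter--Weyl, Howe and Schur--Weyl theorems for current groups}, arXiv:1906.03290.

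\bibitem{HRW} M.-x.~Huang, G.-f.~Ren and X.~Wang, \emph{Superconformal index identities for dual gauge theories}, arXiv:2611.34487.

\bibitem{Kempf} G.~Kempf, \emph{Images of homogeneous vector bundles and varieties of complexes}, Bull. Amer. Math. Soc. 81 (1975).

\bibitem{Kh} A.~Khoroshkin, \emph{Highest weight categories and Macdonald polynomials}, arXiv:1312.7053.

\bibitem{LLC} B.~Li, K.~Liu and C.-M.~Chang, \emph{Holomorphic Feynman diagrams in four dimensions and the quantum BPS ring}, arXiv:2611.24160.

\bibitem{LS} A.~R.~Linshaw and B.~Song, \emph{Standard monomials and invariant theory for arc spaces III: special linear group}, arXiv:2108.08991.

\bibitem{Mus} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001).

\bibitem{OS} T.~Okazaki and D.~J.~Smith, \emph{Boundary confining dualities and Askey--Wilson type $q$-beta integrals}, arXiv:2305.00247.

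\bibitem{Rains} E.~M.~Rains, \emph{Transformations of elliptic hypergeometric integrals}, Ann. of Math. 171 (2010).

\bibitem{Rom} C.~R\"omelsberger, \emph{Calculating the superconformal index and Seiberg duality}, arXiv:0707.3702.

\bibitem{SW} I.~Saberi and B.~R.~Williams, \emph{Twisted characters and holomorphic symmetries}, Lett. Math. Phys. 110 (2020).

\bibitem{Sei} N.~Seiberg, \emph{Electric-magnetic duality in supersymmetric non-Abelian gauge theories}, Nucl. Phys. B 435 (1995).

\bibitem{Stem} J.~R.~Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra 95 (1985).

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem{Wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
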